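# The Shimura correspondence for the eta multiplier at arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahlgren, Andersen and Dicks proved that their Shimura lifts map cusp forms with multiplier $\psi\nu^r$ and level $N$ prime to $6$ into a space of forms that are new at $2$ and $3$. We determine the exact image of every lift, and the Hecke module structure of the source, for all levels, all characters and all odd $r$. As a consequence, Yang's level one isomorphism extends to all squarefree levels and all primitive characters in their setting, and we find exactly the levels to which it extends. We also prove an explicit Kohnen–Zagier formula at every level.

## 1. Introduction

Let $\nu$ be the multiplier of the Dedekind eta function, and let $r$ be odd with $0<r<24$. Let $\lambda,N\ge1$, and let $\psi$ be a Dirichlet character modulo $N$ satisfying the necessary condition
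$$\psi(-1)=\left(\tfrac{-1}{r}\right)(-1)^\lambda .\tag{1}$$
Put
$$(D,\rho,\chi)=\begin{cases}\left(24,\ r,\ \left(\frac{12}{\cdot}\right)\right)&3\nmid r,\\ \left(8,\ r/3,\ \left(\frac{-4}{\cdot}\right)\right)&3\mid r,\end{cases}\qquad \delta=\left(\tfrac{-1}{\rho}\right).$$
Let $S=S_{\lambda+1/2}(N,\psi\nu^r)$. If $\lambda=1$, we keep only the forms orthogonal to all unary theta series. Each $F\in S$ has an expansion $\sum_{n\equiv\rho\ (D)}a_F(n)q^{n/D}$.

Call $t>0$ *admissible* if it is squarefree and $t\equiv\rho\pmod D$. Put $\xi_t=\psi\cdot\left(\frac{\cdot}{t}\right)$, a character modulo $Nt$. The lift $\mathcal S_tF=\sum b(n)q^n$ of [AAD] is defined by
$$\sum b(n)n^{-z}=L(z-\lambda+1,\xi_t)\sum\chi(n)a_F(tn^2)n^{-z}.$$
Formal computations with coefficients (see [AAD]) give
$$\mathcal S_tT_{p^2}=\chi(p)T_p\mathcal S_t\quad(p\nmid D),\qquad \bigcap_t\ker\mathcal S_t=0.\tag{2}$$

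When $(N,D)=1$, let $T$ be the space of cusp forms of weight $2\lambda$, level $N\operatorname{rad}(D)$ and character $\psi^2$ that are new at each $p\mid D$, with $U_p$-eigenvalue $\psi(p)\left(\frac p\rho\right)p^{\lambda-1}$. This is the target space of [AAD], where the last condition is stated in terms of Atkin–Lehner eigenvalues.

### Previous results

* For $N=1$, Yang [Y] proved that $S\cong T$ as Hecke modules. Boylan and Swati [BS] gave explicit formulas for lifts in this case.
* For $(N,D)=1$, Ahlgren, Andersen and Dicks [AAD, Theorems 1.1 and 1.2] proved the inclusion $\mathcal S_t(S)\subseteq T$. For other $N$ they proved that the lifts are modular of level $N\operatorname{rad}(D)$.
* For $N=1$, $(r,6)=1$ and $\lambda\ge2$, Williams [Wi] recently proved a Kohnen–Zagier formula.

For the theta multiplier there are the trace identities of Kohnen [K] and Ueda [U]. There is also Waldspurger's description of the eigenspaces [W81], which requires a hypothesis at $2$.

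### New results

View $\psi=\prod\psi_v$ as an idele class character with $\psi_p(p)=\psi(p)$ for $p\nmid N$. Write $\chi_x=(x,\cdot)$ for the Hilbert symbol. Put
$$n_p=\operatorname{ord}_pN,\qquad \kappa_p=\max(1,\operatorname{ord}_p\operatorname{cond}\psi),\qquad \mathcal P=\{p: p\mid N,\ p\nmid D\}.$$

Throughout, $f=\sum A_f(n)q^n$ denotes a normalized newform of weight $2\lambda$ and any level whose unitary automorphic representation $\pi_f$ has central character $\psi^2$. Let $c_p$ be the exponent of $p$ in its level, and let $e_p\in\{0,1,2\}$ be the degree of its Euler factor at $p$. For $x\in\mathbb Q_v^\times$ define the sign
$$w_v(x)=(\psi_v\chi_x)(-1)\,\varepsilon\left(\tfrac12,\pi_{f,v}\otimes\psi_v^{-1}\chi_x\right).$$
Define local multiplicities $m_p(f)$ as follows. In the first three cases, $m_p=0$ when the stated condition fails.

* If $p\nmid ND$, then $m_p=1$ when $c_p=0$.
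* If $p\mid D$ and $p\nmid N$, then $m_p=1$ when $c_p=1$ and $A_f(p)=\psi(p)\left(\frac p\rho\right)p^{\lambda-1}$.
* If $p\mid(N,D)$, then $m_p=1$ when $c_p+e_p\le n_p+1$ and $w_p(\delta\rho)=-1$.
* If $p\in\mathcal P$, then
$$m_p=e_p+\#\left\{x\in(\mathbb Z_p\smallsetminus0)/\mathbb Z_p^{\times2}:\ \operatorname{ord}_px\le n_p-c_p-e_p,\ w_p(x)=1\right\}.$$

For $p\in\mathcal P$ and admissible $t$, put $k_p=0$ if $w_p(\delta t)=-1$. Otherwise put
$$k_p=e_p+\#\{i\ge0:\ \operatorname{ord}_pt+2i\le n_p-c_p-e_p\}.$$
Let $f^\circ$ and $f^*$ be obtained from $f$ by deleting the terms with $n$ not prime to $(N,D)$ and to $ND$, respectively. Let $L^*(f,t)$ be the value at $z=\lambda$ of the continuation of $\sum_{(n,ND)=1}A_f(n)\overline{\xi_t(n)}n^{-z}$. Finally, let
$$S(f)=\{F\in S:\ T_{p^2}F=\chi(p)A_f(p)F\text{ for almost all }p\}.$$

**Theorem 1.** *Let $N,\psi,r,\lambda$ be arbitrary, subject to (1).*

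*(a) We have $S=\bigoplus_fS(f)$ and $\dim S(f)=\prod_pm_p(f)$.*

*(b) Suppose that $S(f)\ne0$ and that $t$ is admissible. If $L^*(f,t)=0$, then $\mathcal S_t(S(f))=0$. Otherwise*
$$\mathcal S_t(S(f))=\operatorname{span}\Big\{f^\circ(dz):\ d=\prod_{p\in\mathcal P}p^{i_p},\ 0\le i_p<k_p\Big\}.$$

When $S(f)\neq0$ we have $k_p\le n_p-c_p+1$, by (5) below. So Theorem 1 contains the inclusion of [AAD], replaces it by an equality, and removes the hypothesis on $N$.

**Theorem 2.** *Let $(N,D)=1$. If $N=\operatorname{lcm}(\operatorname{rad}N,\operatorname{cond}\psi)$, then some linear combination of the $\mathcal S_t$ is an isomorphism $S\to T$, Hecke equivariant in the sense of (2). In particular this holds if $N$ is squarefree or $\psi$ is primitive. For every other pair $(N,\psi)$, no such isomorphism of Hecke modules exists once $\lambda$ is large.*

Normalize Petersson products by dividing by the index of the group in $\mathrm{PSL}_2(\mathbb Z)$. For $p\in\mathcal P$ with $n_p>\kappa_p$, put $\beta_p=2p/(p-1)$. For $p\in\mathcal P$ with $n_p=\kappa_p$, put $\beta_p=2$, $1+1/p$ or $1$, according as $\psi_p|_{\mathbb Z_p^\times}$ has order $1$, order $2$, or larger order.

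**Theorem 3.** *Let $N,\psi,r,\lambda$ be arbitrary, subject to (1), and let $\mathcal B$ be an orthogonal basis of $S(f)\ne0$. Let $t$ be admissible and prime to $N$, with $w_p(\delta t)=1$ for all $p\in\mathcal P$. Then*
$$\sum_{F\in\mathcal B}\frac{|a_F(t)|^2}{\langle F,F\rangle}=\frac12\prod_{p\mid ND}\Big(1-\frac1p\Big)\prod_{p\in\mathcal P}\beta_p\cdot\frac{(\lambda-1)!}{\pi^\lambda}\Big(\frac tD\Big)^{\lambda-\frac12}\frac{L^*(f,t)}{\langle f^*,f^*\rangle}.$$

For $N=1$ and $D=24$, restoring the Euler factors at $2$ and $3$ turns the leading constant into $1/12$. This is Williams's formula.

For an example of even level, take $F=\eta(2z)^8/\eta(z)\in S_{7/2}(2,\nu^{15})$. Its lift is $\mathcal S_5F=\eta(2z)^{12}=q-12q^3+\cdots$, which is supercuspidal at $2$.

**Method.** We use Waldspurger's decomposition of the metaplectic cuspidal spectrum. The main step is Proposition 6, a level computation that is uniform in the prime and in the type of the representation, and includes $p=2$. Its test functions are local versions of the kernels of Niwa [N] and [AAD]. Dimensions of local fixed spaces at odd primes have been studied in [W81], [RS] and [I]. We claim no novelty for the numbers $m_p$, $p\in\mathcal P$, taken on their own.

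## 2. Background

### Conventions

Let $\mathbf e=\prod\mathbf e_v$ be the character of $\mathbb A/\mathbb Q$ with $\mathbf e_\infty(b)=e^{2\pi ib}$. Put $s_x=\delta x/D$. Let $\tilde G_v$ be the metaplectic cover of $\mathrm{SL}_2(\mathbb Q_v)$. Write $\mathbf n(b)$ and $\bar{\mathbf n}(b)$ for the canonical lifts of the upper and lower unipotent matrices. Write $\mathbf m(a)$ for a lift of $\operatorname{diag}(a,a^{-1})$, and $\mathbf w$ for a lift of the Weyl element.

For $x\in\mathbb Q_v^\times$, the Weil representation $\omega_x$ is given by
$$\mathbf n(b)\phi(y)=\mathbf e(s_xby^2)\phi(y),\qquad \mathbf m(a)\phi(y)=\gamma_x(\mathbf m(a))|a|^{1/2}\phi(ay),$$
with $\mathbf w$ acting by a multiple of the Fourier transform with kernel $\mathbf e(2s_xyy')$. Here $\gamma_x=\gamma_1\chi_x$, and $\prod_v\gamma_1$ is trivial on rational diagonal matrices. Let $I(\mu)$ be the normalized induction of $\gamma_1\mu$.

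On any genuine representation $\sigma$, the formula
$$\tau(a)=\psi_v(a)\,\gamma_1(\mathbf m(a))^{-1}\sigma(\mathbf m(a))$$
defines an action of $\mathbb Q_v^\times$. We call $\sigma$ *$x$-generic* if it has a nonzero functional $\ell_x$ with $\ell_x\circ\mathbf n(b)=\mathbf e(s_xb)\ell_x$. For irreducible $\sigma$ it is unique up to scalars. At a finite place put
$$Z_x(v)=\sum_{i\ge0}\ell_x(\tau(p)^iv)(pX)^i .$$

### Results used

Facts (F1)–(F3) are due to Waldspurger [W80, W91]; see also [BM, §3] and [GS]. Let $\theta_x$ be the theta lift from $\mathrm{PGL}_2$ attached to the quadratic form $s_x(B^2-4AC)$.

**(F1)** Let $\pi$ be an infinite-dimensional irreducible unitary representation of $\mathrm{PGL}_2(\mathbb Q_v)$. Its packet is $\mathcal A(\pi)=\{\theta_x(\pi\otimes\chi_x):x\in\mathbb Q_v^\times\}$, and distinct $\pi$ have disjoint packets. The packet has two members, with opposite central characters, if $\pi$ is square-integrable. Otherwise it has one member. The unique $x$-generic member is $\theta_x(\pi\otimes\chi_x)$. On it, $\mathbf m(-1)$ acts by $\gamma_x(\mathbf m(-1))\,\varepsilon(\frac12,\pi\otimes\chi_x)$.

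**(F2)** At a finite place, $\mathcal A(\mu\boxplus\mu^{-1})=\{I(\mu)\}$. The packet of $\mathrm{St}\otimes\chi_x$ consists of the odd Weil representation $\omega_x^-$, which is supercuspidal, and a special representation. The latter is a subrepresentation of $I(\chi_x|\cdot|^{1/2})$ and a quotient of $I(\chi_x|\cdot|^{-1/2})$, and has one-dimensional Jacquet module. The packet of a supercuspidal representation consists of supercuspidals. At infinity, the representation of lowest weight $\lambda+\frac12$ lies in the packet of the discrete series of weight $2\lambda$.

**(F3)** The space of genuine cusp forms orthogonal to unary theta series is multiplicity free. Its constituents are the representations $\sigma=\bigotimes\sigma_v$ on which $-1\in\mathrm{SL}_2(\mathbb Q)$ acts trivially, with $\sigma_v\in\mathcal A(\pi_v)$ for a cuspidal representation $\pi$ of $\mathrm{PGL}_2(\mathbb A)$. For $x\in\mathbb Q^\times$, the functional
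$$W_x(\varphi)=\int_{\mathbb A/\mathbb Q}\varphi(\mathbf n(b))\mathbf e(-s_xb)\,db$$
is nonzero on $\sigma$ if and only if every $\sigma_v$ is $x$-generic and $L(\frac12,\pi\otimes\chi_x)\ne0$.

**(F4)** We use the standard unramified computation (cf. [W81], [BM]). Let $p\nmid ND$ and let $\pi$ be tempered. A member of $\mathcal A(\pi)$ is spherical exactly when it is $I(\mu)$ with $\mu$ unramified. In that case take
$$\ell_x(h)=\int h(\mathbf w\mathbf n(b))\mathbf e(-s_xb)\,db,\qquad \|h\|^2=\int|h(\mathbf w\mathbf n(b))|^2db,$$
and let $h_0$ be the spherical vector with $h_0(\mathbf w)=1$. Then $\|h_0\|^2=1+1/p$. Write $L(p^{-z})=L(z,\pi\otimes\psi_p)$. For $\operatorname{ord}x\in\{0,1\}$,
$$\ell_x(h_0)=\frac{1-\mu(p)^2/p}{1-\left(\frac xp\right)\mu(p)p^{-1/2}},\qquad Z_x(h_0)=\ell_x(h_0)\Big(1-\psi(p)\big(\tfrac xp\big)p^{-1/2}X\Big)L(X).\tag{3}$$

**(F5)** Each $\pi_{f,p}$ is tempered, by Deligne's theorem. Consider a generic representation of $\mathrm{GL}_2(\mathbb Q_p)$ with conductor exponent $c$ and $L$-factor $L(X)$ of degree $e$. By newform theory [C], the Mellin transforms of the Kirillov functions of its $K_1(p^m)$-fixed vectors are the functions $L(X)Q(X)$ with $\deg Q\le m-c$. Consequently,
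$$\text{the vector with Kirillov function }1_{\mathbb Z_p^\times}\text{ is }K_1(p^m)\text{-fixed}\iff m\ge c+e.\tag{4}$$
For odd $p$ we have $\kappa_p=\max(1,\operatorname{ord}_p\operatorname{cond}\psi^2)$. Hence [Li, Theorem 3] gives
$$c_p+e_p\ge\kappa_p+1,\quad\text{with equality if }e_p>0\qquad(p\text{ odd}).\tag{5}$$

### The eta multiplier in adelic terms

For $p\nmid D$ put $\phi_p=1_{\mathbb Z_p}$ and $x_p=1$. For $p\mid D$ put $x_p=\delta\rho$, and let $\phi_2=\left(\frac{-4}\cdot\right)$ and $\phi_3=\left(\frac{-3}\cdot\right)$, viewed as functions supported on $\mathbb Z_p^\times$. Since $\delta\rho\equiv1\pmod4$, the character $\chi_{x_p}$ is always unramified.

Under $\omega_{x_p}$, the function $\phi_p$ is an eigenvector for the preimage $\tilde K$ of $\mathrm{SL}_2(\mathbb Z_p)$. Indeed, $\mathbf n(b)$ acts on it by $\mathbf e_p(\rho b/D)$ for $b\in\mathbb Z_p$. The Fourier transform preserves $1_{\mathbb Z_p}$ if $p\nmid D$. If $p\mid D$, it preserves the line of odd functions on $\mathbb Z/4$ or $\mathbb Z/3$. Call the eigencharacter $\epsilon_p$.

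The product $\prod_p\epsilon_p^{-1}$ defines a character of $\mathrm{Mp}_2(\mathbb Z)$ with value $e^{2\pi ir/24}$ at $\mathbf n(1)$. The abelianization of $\mathrm{Mp}_2(\mathbb Z)$ is generated by $\mathbf n(1)$, so this character is $\nu^r$.

For a genuine representation $\sigma_p$, set
$$V_n=\{v:\ \sigma_p(k)v=\epsilon_p(k)\psi_p(d_k)v\ \text{ for all }k\in\tilde K_0(p^n)\},$$
where $d_k$ is the lower right entry of $k$. Here $n\ge\kappa_p$, or else $p\nmid N$, $n=0$ and the factor $\psi_p$ is omitted. By strong approximation, the usual map $F\mapsto\varphi_F$ gives
$$S\cong\bigoplus_\sigma\bigotimes_pV_{n_p}(\sigma_p).\tag{6}$$
The sum is over the $\sigma$ in (F3) for which $\sigma_\infty$ has lowest weight $\lambda+\frac12$. Each has $\pi=\pi_f\otimes\psi^{-1}$ for a unique newform $f$. Moreover,
$$W_{\delta n}(\varphi_F)=a_F(n)e^{-2\pi n/D}.$$

## 3. Local theory

Fix $f$ and $p$, and put $\mathcal O=\mathbb Z_p$. We drop the subscript $p$ from $c,e,\kappa,w$. Write $L(p^{-z})=L(z,\pi_{f,p})$, let $\pi=\pi_{f,p}\otimes\psi_p^{-1}$, and let $\sigma\in\mathcal A(\pi)$.

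On $V_n$ we have $\tau(a)=\phi_p(a)$ for $a\in\mathcal O^\times$. Thus $V_n=0$ unless $\tau(-1)=\phi_p(-1)$ on $\sigma$, in which case we call $\sigma$ *relevant*. By (F1), at most one member of the packet is relevant, and it is $x$-generic exactly when $w(x)=\phi_p(-1)$.

Suppose that no member is relevant. Then $\pi=\mu\boxplus\mu^{-1}$, and $w$ is the constant $\psi_p\mu(-1)=-\phi_p(-1)$. If $p\nmid D$, this forces $e=0$. In all cases $m_p=0$. From now on we assume that $\sigma$ is relevant.

For a compact open set $\Omega\subset\mathbb Q_p$, Fourier analysis on $\mathbf n(\mathbb Q_p)$ gives the orthogonal projector $E_\Omega$ onto the frequencies $x\in\Omega$. It satisfies
$$\ell_xE_\Omega=1_\Omega(x)\ell_x,\qquad \tau(a)E_\Omega=E_{a^{-2}\Omega}\tau(a).$$
A vector dies in the Jacquet module $J$ exactly when it is fixed by some $E_\Omega$ with $0\notin\Omega$. Such a vector is zero if every $\ell_x$ kills it. Write $[x]=x\mathcal O^{\times2}$.

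**Lemma 4.** *Consider the vectors $v$ with $E_{[x]}v=v$ and $\tau(a)v=\phi_p(a)v$ for all $a\in\mathcal O^\times$. If $\sigma$ is $x$-generic, they form a line $\mathbb Cv_x$, and $\ell_x(v_x)\neq0$. Otherwise the only such vector is $0$.*

*Proof.* The functional $\ell_x\circ\tau(a)$ is a nonzero multiple of $\ell_{xa^2}$. So such a $v$ is determined by $\ell_x(v)$, and it vanishes if $\sigma$ is not $x$-generic.

For existence, choose $v'$ with $\ell_x(v')\neq0$. Choose an open subgroup $H\subset\mathcal O^\times$ that fixes $v'$ and on which $\phi_p=1$. Average $\phi_p(a)\tau(a)E_{xH^2}v'$ over $a\in\mathcal O^\times$. When we apply $\ell_x$, only $a\in\pm H$ contribute. Each contributes $\ell_x(v')$, because $\sigma$ is relevant. ∎

If $p\mid D$, then $[\delta\rho]=\delta\rho+D\mathcal O$. The action of $\mathbf n(\mathcal O)$ on $V_n$ therefore shows that
$$V_n\subseteq\mathbb Cv_{\delta\rho}\qquad(p\mid D),\tag{7}$$
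where the right side is $0$ if $\sigma$ is not $\delta\rho$-generic.

**Lemma 5.** *If $p\mid D$ and $p\nmid N$, then $\dim V_0=m_p$.*

*Proof.* Let $v\in V_0$ be a unit vector. By (7), the vectors $v$ and $\mathbf m(p^i)v$ have disjoint frequencies for $i\ne0$, so they are orthogonal. By the Cartan decomposition, $\langle\sigma(g)v,v\rangle$ equals $\epsilon_p(g)$ on $\tilde K$ and vanishes elsewhere.

The same holds for the normalized vector $\phi_p\in\omega^-_{\delta\rho}$. Irreducible unitary representations with a common diagonal matrix coefficient are isomorphic. Hence $V_0\neq0$ if and only if $\sigma\cong\omega_{\delta\rho}^-$. By (F2), this means $\pi_{f,p}=\mathrm{St}\otimes\psi_p\chi_{\delta\rho}$, which is the condition for $m_p=1$. ∎

### The level of $v_x$

**Proposition 6.** *Let $n\ge\kappa$, and let $\sigma$ be $x$-generic. Assume that $x\in\mathcal O$ if $p\nmid D$, and that $x=\delta\rho$ if $p\mid D$. Put $j=\operatorname{ord}(4s_x)$, so that $j=\operatorname{ord}x$ in the first case and $j=-1$ in the second.*

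*(a) If some $v\in V_n$ has $\ell_x(v)\ne0$ and $\ell_x(\tau(p)^iv)=0$ for all $i\ge1$, then $n-j\ge c+e$.*

*(b) If $n-j\ge c+e$, then $v_x\in V_n$.*

*Proof.* Put $\xi=\psi_p\chi_x$, which is trivial on $1+p^\kappa\mathcal O$. Put $\pi'=\pi\otimes\chi_x$, so that $\sigma=\theta_x(\pi')$.

**Step 1: the theta lift.** Consider the Weil representation on Schwartz functions $\Phi(A,B,C)$, in which $\mathbf n(b)$ acts by $\mathbf e(s_xb(B^2-4AC))$. The elements
$$u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad \bar u(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad d(a)=\begin{pmatrix}a&0\\0&1\end{pmatrix}$$
of $\mathrm{PGL}_2$ act by replacing the argument $(A,B,C)$ with, respectively,
$$(A,\,B+2bA,\,C+bB+b^2A),\quad (A+yB+y^2C,\,B+2yC,\,C),\quad (aA,\,B,\,C/a).$$
There is an equivariant surjection $\Theta$ from this representation onto $\sigma\boxtimes\pi'$. For $v\in\sigma$, let $\vartheta(\Phi,v)\in\pi'$ be the contraction of $\Theta\Phi$ with $\langle\cdot,v\rangle$.

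Put
$$\hat\Phi(y_1,y_2;B)=\int\Phi(-y_1/4s_x,B,C)\,\mathbf e(Cy_2)\,dC.$$
In this model, $\tilde G_p$ acts by right translation on the row vector $(y_1,y_2)$ and by $\omega_x$ in $B$. The element $d(a)$ sends $\hat\Phi$ to $|a|\hat\Phi(ay_1,ay_2;B)$.

The element $u(b)$ acts trivially on the fibre over $(0,0)$, and by $\mathbf e(-bB)$ on the fibre over $(0,1)$. The nonzero row vectors form one orbit, with stabilizer $\mathbf n(\mathbb Q_p)$. So the map $\Phi\mapsto\big(g\mapsto(g\hat\Phi)(0,1;1)\big)$ identifies the coinvariants for the character $u(b)\mapsto\mathbf e(-b)$ with the genuine representation compactly induced from $\mathbf n(b)\mapsto\mathbf e(s_xb)$.

Let $\Lambda$ be the Whittaker functional on $\pi'$ for $u(b)\mapsto\mathbf e(-b)$. The nonzero map $(1\otimes\Lambda)\Theta$ factors through these coinvariants. By Frobenius reciprocity and the uniqueness of $\ell_x$, we may rescale $\Lambda$ so that
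$$\Lambda(\vartheta(\Phi,v))=\int_{\mathbf n(\mathbb Q_p)\backslash\mathrm{SL}_2(\mathbb Q_p)}(g\hat\Phi)(0,1;1)\,\overline{\ell_x(gv)}\,dg.\tag{8}$$

Let $u_0\in\pi'$ be the vector with $\Lambda(d(a)u_0)=\xi(a)1_{\mathcal O^\times}(a)$. We have $\pi'\otimes\xi^{-1}\cong\pi_{f,p}^\vee$. So for $m\ge\kappa$, (4) gives
$$u_0\text{ is fixed by }\bar u(p^m\mathcal O)\iff m\ge c+e.\tag{9}$$

**Step 2: test functions.** Let $G(C)=\int_{\mathcal O^\times}\xi(y)\mathbf e(-Cy)\,dy$. It is supported in $p^{-\kappa}\mathcal O$. Let $\phi$ be $\phi_p$ or $\phi_p1_{\mathcal O^\times}$. Assume $m\ge\kappa$ if $\phi=1_{\mathcal O}$, and $m\ge\kappa+1$ otherwise. Put
$$\Phi_m=1_{p^m\mathcal O}(A)\,\phi(B)\,G(C),\quad\text{so that}\quad\hat\Phi_m=1_{p^{m+j}\mathcal O}(y_1)\,(\xi1_{\mathcal O^\times})(y_2)\,\phi(B).$$

For $y\in p^m\mathcal O$ and $C\in p^{-\kappa}\mathcal O$, we have $yC\in\mathcal O$ and $\phi(B+2yC)=\phi(B)$. Hence $\Phi_m$ is fixed by $\bar u(p^m\mathcal O)$.

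We claim that $\tilde K_0(p^{m+j})$ acts on $\Phi_m$ by $\epsilon_p(k)\psi_p(d_k)$. It acts on the factor in $(y_1,y_2)$ by $\xi(d_k)$. So it suffices to show that it acts on $\phi$ by $\epsilon_p(k)\chi_x(d_k)$. For $p\mid D$ this is the definition of $\epsilon_p$, since $\chi_x$ is unramified. For $p\nmid D$ it is clear on $\mathbf n(\mathcal O)$ and on the torus. The Fourier transforms of $1_{\mathcal O}$ and $1_{\mathcal O^\times}$ are supported in $p^{-j}\mathcal O$ and $p^{-j-1}\mathcal O$. These two functions are therefore fixed by $\bar{\mathbf n}(p^j\mathcal O)$ and $\bar{\mathbf n}(p^{j+2}\mathcal O)$, respectively. The claim follows from the Iwahori factorization.

Now apply (8) to $d(a)\Phi_m$ and $v\in V_{m+j}$. The integrand is supported on $\mathbf n(\mathbb Q_p)\mathbf m(a)K_0(p^{m+j})$ and is right invariant under $K_0(p^{m+j})$. Therefore, for some $C_m>0$,
$$\Lambda\big(d(a)\vartheta(\Phi_m,v)\big)=C_m\,\xi(a)|a|^{-1/2}\phi(a)\,\overline{\ell_x(\tau(a)v)}.\tag{10}$$

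**Step 3: proof of (a).** Suppose that $m=n-j<c+e$, and take $\phi=\phi_p$. If $p\mid D$, then $m\ge\kappa+1$. If $p\nmid D$, increase $n$ until $m=c+e-1$; then $m\ge\kappa$ by (5).

By (10), $\vartheta(\Phi_m,v)$ is a nonzero multiple of $u_0$. It is fixed by $\bar u(p^m\mathcal O)$, which contradicts (9).

**Step 4: proof of (b).** Put $m=n-j$. Then $m\ge\kappa+1$: use $j=-1$ if $p\mid D$, and (5) otherwise. Take $\phi=\phi_p1_{\mathcal O^\times}$.

By smoothness, $v_x\in V_{m'+j}$ for some $m'\ge m$. By (10), $\vartheta(\Phi_{m'},v_x)$ is a nonzero multiple of $u_0$. By (9), it is fixed by $\bar u(p^m\mathcal O)$.

For $B\in\mathcal O^\times$ and $C\in p^{-\kappa}\mathcal O$, the map $y\mapsto yB+y^2C$ is an isometry of $p^m\mathcal O$ onto itself. So the average of $\bar u(y)\Phi_{m'}$ over $y\in p^m\mathcal O$ is $p^{m-m'}\Phi_m$. It follows that $\vartheta(\Phi_m,v_x)$ is a nonzero multiple of $u_0$.

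Thus $v'=(1\otimes\Lambda)\Theta\Phi_m$ is nonzero. By Step 2, it lies in $V_n$. On the support of $\Phi_m$ we have
$$B^2-4AC\in B^2+4p\mathcal O\subset\mathcal O^{\times2}.$$
Hence $E_{[x]}v'=v'$, and Lemma 4 shows that $v'$ is a multiple of $v_x$. ∎

Together with (7), Proposition 6 gives
$$\dim V_{n_p}=m_p\qquad\text{for }p\mid(N,D).\tag{11}$$

### The primes in $\mathcal P$

**Proposition 7.** *Let $p\in\mathcal P$ and $n=n_p$. Then $\dim V_n=m_p$. If $x\in\mathcal O$ and $w(x)=1$, then*
$$Z_x(V_n)=\{L(X)Q(X):\ \deg Q<e+k\},\qquad k=\#\{i\ge0:\ \operatorname{ord}x+2i\le n-c-e\}.$$

*Proof.* Let $J^0$ be the $\tau(\mathcal O^\times)$-fixed part of the unnormalized Jacquet module. We first check that
$$\det\big(1-p\tau(p)X\mid J^0\big)=L(X)^{-1}.\tag{12}$$
For $\sigma=I(\mu)$, the exponents of $\tau$ on $J$ are $|\cdot|\psi_p\mu^{\pm1}$, which gives (12). If $\pi=\mathrm{St}\otimes\mu$ with $\psi_p\mu$ unramified, then the relevant member is the special one. Its exponent is $|\cdot|^{3/2}\psi_p\mu$, which again gives (12). In all other cases both sides are $1$. In particular, $\dim J^0=e$.

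Let $U=pE_{\mathcal O}\tau(p)$. Conjugation by $\mathbf m(p)$ expands the groups $\bar{\mathbf n}(p^i\mathcal O)$. So the Iwahori factorization shows that $U$ preserves each $V_n$. It also shows that $U^iv=p^iE_{\mathcal O}\tau(p)^iv$ lies in $V_\kappa$ whenever $v$ is $\tau(\mathcal O^\times)$-fixed and $i$ is large. Since $U$ induces the invertible operator $p\tau(p)$ on $J^0$, the map $V_\kappa\to J^0$ is onto.

By Lemma 4, a vector in the kernel of $V_n\to J^0$ is a finite combination of vectors $v_y$ with $y\in\mathcal O$. Apply Proposition 6(a) to a $y$ of largest valuation that occurs. This gives $\operatorname{ord}y\le n-c-e$. Conversely, all such $v_y$ lie in $V_n$, by Proposition 6(b). By (5), the kernel is zero for $n=\kappa$. Hence $V_\kappa\cong J^0$ and
$$V_n=V_\kappa\oplus\bigoplus_{\substack{[y]:\ w(y)=1\\0\le\operatorname{ord}y\le n-c-e}}\mathbb Cv_y .\tag{13}$$
This proves the dimension formula.

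The series $Z_x(v_y)$ is a nonzero multiple of $X^i$ if $[y]=[xp^{2i}]$ with $i\ge0$, and is zero otherwise. So the second summand in (13) contributes exactly the polynomials of degree less than $k$. It remains to show that $Z_x(V_\kappa)=\{LQ:\deg Q<e\}$.

We have $Z_x(v)=\sum\ell_x(U^iv)X^i$, so (12) gives the inclusion $\subseteq$. It suffices to prove that $Z_x$ is injective on $V_\kappa$. Its kernel is $U$-stable, so we need only show that $\ell_x$ kills no eigenvector of $U$.

The eigenspaces of $U$ on $V_\kappa$ are lines. This is clear unless $e=2$ and the two eigenvalues coincide. In that case $\sigma=I(\mu)$ is irreducible, and Frobenius reciprocity shows that $\tau(p)$ is not scalar on $J$.

By (F2), each eigenvalue has the form $\alpha=\psi_p\mu'(p)$, where $\psi_p\mu'$ is unramified and $\sigma$ is a quotient of $I(\mu'^{-1})$. Let $h\in I(\mu'^{-1})$ be supported on the open Bruhat cell, with $h(\mathbf w\mathbf n(b))=1_{\mathcal O}(b)$. Then
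$$(\tau(a)h)(\mathbf w\mathbf n(b))=|a|^{-1}\psi_p\mu'(a)\,1_{a^2\mathcal O}(b).$$
So $h$ is $\tau(\mathcal O^\times)$-fixed and $Uh=\alpha h$. Its image in $\sigma$ therefore lies in $V_\kappa$.

The pullback of $\ell_x$ to $I(\mu'^{-1})$ is nonzero on the functions supported on the open cell, because $\mathbf n(\mathbb Q_p)$ acts trivially on the quotient by them. On those functions it is a nonzero multiple of $h'\mapsto\int h'(\mathbf w\mathbf n(b))\mathbf e(-s_xb)\,db$. Since $s_x\in\mathcal O$, it does not vanish on $h$. So the image of $h$ spans the $\alpha$-eigenspace and is not killed by $\ell_x$. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Fix $f$, and let $S'(f)$ be the part of (6) with $\pi=\pi_f\otimes\psi^{-1}$. If some packet has no relevant member, then $S'(f)=0$ and $\prod m_p=0$.

Otherwise there is exactly one candidate $\sigma$, namely the one whose finite components are all relevant. Its component at infinity is $\delta$-generic, so (F1) and (1) give
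$$\tau_\infty(-1)=w_\infty(\delta)=\psi(-1)\,\delta\,(-1)^\lambda=\chi(-1)=\prod_p\phi_p(-1).$$
The matrix $-1\in\mathrm{SL}_2(\mathbb Q)$ therefore acts by $\prod_v\tau_v(-1)=1$. By (F3), $\sigma$ occurs exactly once. Now (F4), Lemma 5, (11) and Proposition 7 give $\dim S'(f)=\prod m_p$.

Suppose that $S'(f)\ne0$, let $t$ be admissible, and put $x=\delta t$. Outside $\mathcal P$, every $\sigma_v$ is $x$-generic. At these places $\ell_x$ is nonzero on the line occurring in (6). This follows from (3), from (7), and at infinity from the explicit Whittaker function of a lowest weight vector.

By temperedness, omitting Euler factors does not affect vanishing at the central point. So (F3) shows that $W_x\neq0$ on $\sigma$ exactly when $L^*(f,t)\ne0$ and $w_p(x)=1$ for all $p\in\mathcal P$.

For a positive integer $n$ we have $W_{xn^2}=W_x\circ\prod_v\tau_v(n)$. If $W_x=0$, it follows that $\mathcal S_t$ vanishes on $S'(f)$. Otherwise there is a constant $C\neq0$ such that every pure tensor $F=\bigotimes v_p$ satisfies
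$$a_F(tn^2)=C\,n^{\lambda+1/2}\prod_p\ell_x(\tau_p(n)v_p).$$
Here we normalize so that $\ell_x(v_p)=1$ for $p\notin\mathcal P$.

For $(n,D)=1$, the primes dividing $D$ contribute $\prod_{p\mid D}\phi_p(n)=\chi(n)$. With $X_p=p^{\lambda-1/2-z}$, we obtain
$$\sum b(n)n^{-z}=C\,L(z-\lambda+1,\xi_t)\prod_{p\nmid D}Z_x(v_p)(X_p).$$
The Euler factors of the right side are as follows.

* For $p\nmid ND$, it is the Euler factor of $f$, by (3) and the identity $\left(\frac{\delta t}p\right)=\left(\frac pt\right)$.
* For $p\mid D$ with $p\nmid N$, it is $(1-\xi_t(p)p^{\lambda-1-z})^{-1}$. This is the Euler factor of $f$, because $m_p=1$.
* For $p\mid(N,D)$, it is $1$.
* For $p\in\mathcal P$, Proposition 7 shows that it ranges over the Euler factor of $f$ times all polynomials in $p^{-z}$ of degree less than $k_p$.

This proves (b) for $S'(f)$. In particular, every lift of every $F\in S'(f)$ has the eigenvalues of $f$ at $p\nmid ND$. By (2), $S'(f)\subseteq S(f)$. The $S'(f)$ span $S$, and the $S(f)$ are independent by strong multiplicity one. Hence $S'(f)=S(f)$. ∎

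**Proof of Theorem 2.** The condition on $N$ says that $n_p=\kappa_p$ for all $p\in\mathcal P$. Under this condition, (5) gives
$$m_p=e_p=\max(0,n_p-c_p+1),\qquad k_p\in\{0,e_p\}.$$
So $\dim S(f)$ equals the dimension of the $f$-isotypic part $T(f)$ of $T$, for every $f$. By Theorem 1(b), each $\mathcal S_t$ is either zero on $S(f)$ or an isomorphism $S(f)\to T(f)$. By (2), some $t$ gives an isomorphism.

Choose one such $t$ for each $f$ that occurs, and form a linear combination of these lifts. Its determinant on each $S(f)$ is a nonzero polynomial in the coefficients. A generic combination is therefore an isomorphism $S\to T$.

Conversely, suppose that $n_p>\kappa_p$ for some $p$. Delete from the Dirichlet character $\psi$ its prime-power components of order at most $2$. Let $\psi'$ be the resulting primitive character and $N'$ its conductor. The signs $\left(\frac{-1}\rho\right)$ and $\left(\frac p\rho\right)$, for $p\mid D$, can be prescribed independently. So there is an $r'$, with the same $D$, such that $(\psi',r')$ satisfies (1) and gives the same $U_p$-eigenvalues at $p\mid D$ as $(\psi,r)$.

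For large $\lambda$, the space $S_{\lambda+1/2}(N',\psi'\nu^{r'})$ is nonzero by Riemann–Roch. Let $f$ occur in it. At each $p\in\mathcal P$, Theorem 1 shows that $\pi_{f,p}$ is either unramified, or has $e_p>0$ and ramified central character. In both cases it is a principal series with an unramified inducing character, so $w_p\equiv1$. At level $N$ we then have
$$\dim S(f)=\prod_{p\in\mathcal P}\big(e_p+2(n_p-\kappa_p)\big)>\prod_{p\in\mathcal P}(e_p+n_p-\kappa_p)=\dim T(f).\qquad∎$$

## 5. Proof of Theorem 3

Put $x=\delta t$, so that $s_x=t/D$. If $L^*(f,t)=0$, both sides vanish by Theorem 1. Otherwise $W_x\ne0$ on $\sigma$. Define
$$I_v(h,h')=\int_{\mathbb Q_v}\langle\mathbf n(b)h,h'\rangle\,\mathbf e(-s_xb)\,db.$$
At a finite place this means the stable limit of the integrals over large compact open subgroups.

We use the formula of Lapid and Mao [LM, Corollary 1.4]; see also [BM] and [Q]. Give $\mathrm{SL}_2(\mathbb Q)\backslash\mathrm{SL}_2(\mathbb A)$ volume $1$. Let $\varphi=\bigotimes h_v\in\sigma$ be a product of unit vectors, and let $\Sigma$ be a sufficiently large finite set of places. Then
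$$\frac{|W_x(\varphi)|^2}{\|\varphi\|^2}=\frac{\zeta^\Sigma(2)\,L^\Sigma(\frac12,\pi\otimes\chi_x)}{2\,L^\Sigma(1,\pi,\mathrm{Ad})}\prod_{v\in\Sigma}I_v(h_v,h_v).\tag{14}$$

For $p\nmid ND$, Plancherel's theorem and (3) give
$$I_p(h_p,h_p)=\frac{|\ell_x(h_0)|^2}{1+1/p}=\frac{\zeta_p(2)L(\frac12,\pi_p\otimes\chi_x)}{L(1,\pi_p,\mathrm{Ad})}.$$
This includes the primes dividing $t$. So we may take $\Sigma=\{\infty\}\cup\{p\mid ND\}$.

At infinity the matrix coefficient is $(1-ib/2)^{-\lambda-1/2}$. Hence
$$I_\infty=\frac{(4\pi)^{\lambda+1/2}(t/D)^{\lambda-1/2}e^{-4\pi t/D}}{\Gamma(\lambda+\frac12)}.$$

**Lemma 8.** *The trace of the form $I_p$ on $V_{n_p}$ is $1$ if $p\mid D$, and is $\beta_p$ if $p\in\mathcal P$.*

*Proof.* Write $n=n_p$. For $v\in V_n$, the measure $\Omega\mapsto\|E_\Omega v\|^2$ is invariant under $\mathcal O^{\times2}$. So for every nonempty compact open $\Omega\subseteq[x]$,
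$$I_p(v,v)=\|E_\Omega v\|^2/\operatorname{vol}(D^{-1}\Omega).$$
By uniqueness of $\ell_x$, the form $I_p$ is a positive multiple of $\ell_x\overline{\ell_x}$.

Suppose first that $p\mid D$ or $n>\kappa$. Then $v_x\in V_n$. For $p\mid D$ this follows from (7). For $p\in\mathcal P$ it follows from (13), since $n\ge c+e$: use (5) if $e>0$, and $m_p\neq0$ if $e=0$. So $E_{[x]}$ acts on $V_n$ as the projector onto $\mathbb Cv_x$, and the trace is $1/\operatorname{vol}(D^{-1}[x])$. This equals $1$ if $p\mid D$, and $2p/(p-1)$ otherwise.

Now let $p\in\mathcal P$ and $n=\kappa$. Take $\Omega=x+p\mathcal O$, so that
$$I_p(v,v')=p\langle E_\Omega v,v'\rangle=\sum_{b\in p^{-1}\mathcal O/\mathcal O}\mathbf e(-s_xb)\langle\mathbf n(b)v,v'\rangle .$$
Let $K'$ be the group generated by $\mathbf n(p^{-1}\mathcal O)$ and $\bar{\mathbf n}(p\mathcal O)$. It fixes $1_{\mathcal O}$ in the Weil representation $\omega_y$ with $y=p$. It is therefore an isomorphic lift of a conjugate of $\mathrm{SL}_2(\mathcal O)$. Since $\gamma_y=\gamma_1\chi_y$, its subgroup $K_0(p^n)$ acts on $V_n$ by $\psi'(d)=\psi_p(d)\left(\frac dp\right)$.

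Suppose that $n\ge2$. Then $\dim V_n=1$. For $b\in p^{-1}\mathcal O^\times$, $y\in p^n\mathcal O$ and $d=1+by$, we have
$$\bar{\mathbf n}(y)\mathbf n(b)=\mathbf n(b/d)\,\mathbf m(d^{-1})\,\bar{\mathbf n}(y/d),\qquad b/d\equiv b\pmod{\mathcal O}.$$
So $\bar{\mathbf n}(y)$ acts on $\mathbf n(b)v$ by the nontrivial character $y\mapsto\psi_p(1+by)$. Thus $\mathbf n(b)v\perp v$, and the trace is $1$.

Suppose that $n=1$. The $K'$-span of $V_1$ is a representation of $\mathrm{SL}_2(\mathbb F_p)$. Its constituents occur in the representation $R$ induced from the character $\psi'$ of the lower triangular subgroup. Let $\Pi$ be the projector onto the $\psi'$-eigenspace of that subgroup.

Realize $R$ as the functions on $\mathbb F_p^2\smallsetminus0$ that are homogeneous of type $\psi'^{-1}$, with norm summed over $\mathbb P^1(\mathbb F_p)$. On $R$, the operator $E_\Omega$ projects onto a single function $W$. Here $W(1,b)$ is a nontrivial additive character of $b$ and $W(0,1)=0$, so $\|W\|^2=p$.

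The image of $\Pi$ is spanned by the function supported on the line through $(1,0)$, together with $(a,b)\mapsto\psi'(b)1_{b\neq0}$ if $\psi'^2=1$. Hence $\|\Pi W\|^2=1$ if $\psi'^2\ne1$. Otherwise
$$\|\Pi W\|^2=1+\frac1p\Big|\sum_{b\ne0}\psi'(b)W(1,b)\Big|^2.$$
In every case $\|\Pi W\|^2=\beta_p$.

It follows that $H=p\,\Pi E_\Omega\Pi$ satisfies $H^2=\beta_pH$ on $R$, and therefore on $V_1$. On $V_1$ it represents $I_p$, which has rank one there by Proposition 7. So its trace is $\beta_p$. ∎

Now sum (14) over an orthonormal basis of $S(f)$ consisting of pure tensors. We have
$$\|\varphi_F\|^2=\tfrac3\pi\langle F,F\rangle,\qquad W_x(\varphi_F)=a_F(t)e^{-2\pi t/D}.$$
The Rankin–Selberg residue formula for $f^*$ reads
$$\frac{L^\Sigma(1,\pi,\mathrm{Ad})}{\zeta^\Sigma(2)}\prod_{p\mid ND}\Big(1-\frac1p\Big)=\frac3\pi\,\frac{(4\pi)^{2\lambda}}{\Gamma(2\lambda)}\langle f^*,f^*\rangle .$$
The duplication formula gives
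$$\frac{(4\pi)^{1/2-\lambda}\,\Gamma(2\lambda)}{\Gamma(\lambda+\frac12)}=\frac{(\lambda-1)!}{\pi^\lambda}.$$
Substituting these identities, the value of $I_\infty$ and Lemma 8 proves Theorem 3. ∎
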